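\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\m}{\mathbf m}
\newcommand{\s}{\mathbf s}
\newcommand{\cc}{\mathbf c}
\newcommand{\Hess}{\operatorname{Hess}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{hypo}[thm]{Hypothesis}

\title{Eyring--Kramers laws for Metropolis--Hastings algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the random walk Metropolis, Metropolis-adjusted Langevin and Hamiltonian Monte Carlo algorithms for a Gibbs measure on $\R^d$ with a Morse potential. At low temperature, we find an equivalent of each of their metastable eigenvalues, including the spectral gap. For Gaussian random walk proposals we also identify a critical step size, beyond which the chain jumps across the barrier and the usual Arrhenius exponent is wrong. The proof combines a coercivity estimate weighted by the acceptance probability with an extension of the method of Gaussian quasimodes.
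\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
The subject of this paper is the Metropolis--Hastings operator \cite{Met,Has}
\begin{equation}\label{K}
Kf(x)=\EE_x\big[a\,f(y)+(1-a)f(x)\big],\qquad x\in\R^d .
\end{equation}
It describes a Markov chain which, from the state $x$, proposes a random state $y$ and moves there with probability $a$. The symbol $\EE_x$ stands for the average over the proposal. The number $a$ is chosen so that the chain is reversible for the Gibbs measure
$$\mu=\e^{-V/h}\dd x,$$
where $h>0$ is the temperature. Thus $P=1-K$ is bounded, self-adjoint and non-negative on $L^2(\mu)$. Its spectral gap $\lambda_2$ measures the efficiency of the algorithm. The lazy chain $(1+K)/2$ converges at the rate $(1-\lambda_2/2)^n$, and the worst integrated autocorrelation time of $K$ is $2/\lambda_2-1$. When $V$ has several local minima, $\lambda_2$ is exponentially small as $h\to0$. We want an equivalent of it, that is, an \emph{Eyring--Kramers law}.

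For the overdamped Langevin diffusion, the exponential order of the gap was found in \cite{HKS} and the prefactor in \cite{BGK,HKN}; see \cite{Mi} for arbitrary Morse potentials. Reversible chains on lattices were treated in \cite{BEGK}. Much less is known for chains on a continuous space. Diaconis, Lebeau and Michel \cite{DLM} described the spectrum of the Metropolis operator when the step tends to zero at fixed temperature. Bony, H\'erau and Michel \cite{BHM} proved an Eyring--Kramers law for a random walk in balls of radius $h$. Their walk has no rejection step and is given by a pseudodifferential operator with a smooth symbol. Mangoubi, Pillai and Smith \cite{MPS1,MPS2} asked whether Hamiltonian Monte Carlo is faster than the random walk on multimodal targets, and compared the two on the logarithmic scale for Gaussian mixtures. Recently, Son \cite{Son} obtained lower bounds for the gap of the Metropolis walk restricted to one well. To our knowledge, the Eyring--Kramers prefactor was not known for any Metropolis-adjusted chain on $\R^d$.

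Our starting point is Normand's work \cite{No1} on linear Boltzmann equations. It shows that the Gaussian quasimodes of \cite{LM,BLM} can be used for a \emph{non local} operator with a factorized structure. One first separates the small eigenvalues from the rest of the spectrum. One then builds quasimodes from a transition profile of width $\sqrt h$ at each saddle point, chosen so that the non local operator almost annihilates it. In \cite{No2} the method was extended to the linear relaxation equation, which describes Hamiltonian motion with velocities refreshed at exponential times.

We apply this scheme to \eqref{K}. Three new difficulties arise. First, the acceptance rule is not smooth, and the natural step $\sqrt h$ is as large as the transition layer. There is then no symbolic calculus, and we replace the Gaussian profile by an almost minimizer of a model problem. Second, for proposals that use $\nabla V$, the acceptance probability can be exponentially small away from the critical points. We therefore separate the small eigenvalues in a norm weighted by this probability. Third, rare long jumps may be a cheaper way out of a well than the saddle point.

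\subsection{Setting and main results}

\begin{hypo}\label{hV}
The potential $V$ is a smooth Morse function on $\R^d$ with bounded Hessian. For $|x|\ge C$ it satisfies $|\nabla V(x)|\geq 1/C$ and $V(x)\ge |x|/C$. The set $\mathcal U^{(0)}$ of its local minima has $n_0\geq2$ elements.
\end{hypo}

We consider four algorithms. In each of them one draws a vector $Z$ with density $\varphi$, sets $v=\sqrt h\,Z$, computes $y$ from $(x,v)$, and accepts with probability $a=\min(1,\e^{-J/h})$. Except in case (A), $\varphi$ is the standard Gaussian density. We write $H(x,v)=V(x)+|v|^2/2$, and $t>0$ is a step parameter.
\begin{enumerate}[label=(\Alph*)]
\item \emph{Random walk with bounded steps.} Here $y=x+tv$ and $J=V(y)-V(x)$. The density $\varphi$ is even, bounded, compactly supported, bounded below near $0$, and has covariance $\mathrm{Id}$.
\item \emph{Gaussian random walk.} Again $y=x+tv$ and $J=V(y)-V(x)$.
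\item \emph{Hamiltonian Monte Carlo} \cite{DKPR,Neal}. The pair $(y,v')$ is obtained from $(x,v)$ by $L$ leapfrog steps of length $t/L$, and $J=H(y,v')-H(x,v)$. The case $L=1$ is the Metropolis-adjusted Langevin algorithm (MALA) \cite{RT}. We allow $L=\infty$, which means the exact Hamiltonian flow at time $t$, with $a=1$.
\item \emph{Exact Hamiltonian Monte Carlo with random duration.} Here $(y,v')$ is the image of $(x,v)$ by the exact flow at an independent random time $T>0$, and $a=1$. The law of $T$ has bounded support and no atom. We put $t=1$ by convention.
\end{enumerate}
The data $\varphi$, $L$ and the law of $T$ do not depend on $h$. No smallness of $T$ is assumed.

\begin{hypo}\label{ht}
Either $t$ is independent of $h$, or $t\to0$ as $h\to0$, at an arbitrary speed. In case \textup{(C)}, we have $t\le t_0$, where $t_0>0$ is a small constant depending only on $V$, and $\nabla V$ is bounded if $L<\infty$.
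\end{hypo}

Let $0=\lambda_1\le\lambda_2\le\dots$ be the min-max values of $P$. Let $\alpha(x)=\EE_x[a]$ be the mean acceptance probability, and $\underline\alpha=\inf\alpha$. Our first result, proved in Section \ref{srough}, bounds the number of small eigenvalues.

\begin{thm}\label{trough}
Under Hypotheses \ref{hV} and \ref{ht}, there are $c,C>0$ such that, for $h$ small,
$$\lambda_{n_0+1}\geq c\,t^2\underline\alpha .$$
Moreover $\underline\alpha\geq c\,\e^{-Ct^4/h}$ in case \textup{(C)}, and $\underline\alpha\ge c$ in the other cases.
\end{thm}

Let $\s$ be a critical point of index one. We denote by $-\omega_\s^2$ the negative eigenvalue of $\Hess_\s V$, with $\omega_\s>0$, and by $e_\s$ a corresponding unit eigenvector. For small $\varepsilon>0$, the points $\s\pm\varepsilon e_\s$ belong to connected components $E_\pm(\s)$ of $\{V<V(\s)\}$. As in \cite{HKN,HHS}, the saddle $\s$ is called \emph{separating} if $E_+(\s)\neq E_-(\s)$. Let $\mathcal V^{(1)}$ be the set of separating saddles. For each of them we choose local minima $\m_\pm(\s)\in E_\pm(\s)$, and we regard $\s$ as an edge between these minima.

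\begin{defi}\label{dkappa}
Let $\s\in\mathcal V^{(1)}$ and $q(X)=\frac12\Hess_\s V\,X\cdot X$. Let
$$\Q(F)=\frac12\int\EE_X\big[a\,|F(Y)-F(X)|^2\big]\e^{-q(X)}\dd X$$
be the Dirichlet form of the same algorithm, run with potential $q$ at temperature $1$. If $t$ is independent of $h$, we set
\begin{equation}\label{kappa}
\kappa_\s=(2\pi)^{1-\frac d2}|\det\Hess_\s V|^{\frac12}\,
\inf\big\{\Q(F)\,;\ F-\1_{\{X\cdot e_\s>0\}}\in L^2(\e^{-q}\dd X)\big\}.
\end{equation}
If $t\to0$, we set $\kappa_\s=\omega_\s^2t^2/2$.
\end{defi}

We give the vertices and the edges the weights
$$M_\m=\frac{(2\pi h)^{d/2}\,\e^{-V(\m)/h}}{(\det\Hess_\m V)^{1/2}},\qquad
c_\s=\frac{\kappa_\s}{2\pi}\,\frac{(2\pi h)^{d/2}\,\e^{-V(\s)/h}}{|\det\Hess_\s V|^{1/2}}.$$
For $u:\mathcal U^{(0)}\to\R$, put $\nabla_\s u=u(\m_+(\s))-u(\m_-(\s))$ and
\begin{equation}\label{graph}
\tilde\E(u)=\sum_{\s\in\mathcal V^{(1)}}c_\s|\nabla_\s u|^2,\qquad |u|_M^2=\sum_{\m\in\mathcal U^{(0)}}M_\m\, u(\m)^2 .
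\end{equation}
Let $0=\tilde\lambda_1\le\dots\le\tilde\lambda_{n_0}$ be the eigenvalues of the form $\tilde\E$ with respect to $|\cdot|_M^2$.

In case (B) we also need the \emph{critical step}
\begin{equation}\label{tc}
t_c=\min_{\s\in\mathcal V^{(1)}}\ \inf_{x,y}\ \frac{|x-y|}{\sqrt{2\big(V(\s)-\max(V(x),V(y))\big)}},
\end{equation}
where $x$ and $y$ run over different components of $\{V<V(\s)\}$. If $\Hess V\ge-\Lambda$ everywhere, then
$$2/\sqrt\Lambda\le t_c\le \min_{\s\in\mathcal V^{(1)}} 2/\omega_\s .$$
For the upper bound, take $x,y=\s\pm\varepsilon e_\s$. For the lower bound, note that $V$ has an interior maximum on the segment $[x,y]$, at least equal to $V(\s)$. Taylor's formula between this maximum and the nearer endpoint gives $V(\s)-\max(V(x),V(y))\le\Lambda|x-y|^2/8$.

Here is our main result, which is proved in Sections \ref{squasi} to \ref{seig}. It requires no genericity assumption on the critical values of $V$.

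\begin{thm}\label{tmain}
Assume Hypotheses \ref{hV} and \ref{ht}, and $t<t_c$ in case \textup{(B)}. Then $0<\kappa_\s<\infty$ for every $\s\in\mathcal V^{(1)}$. For $h$ small, $\lambda_1,\dots,\lambda_{n_0}$ are discrete eigenvalues of $P$, and
$$\lambda_j=(1+o(1))\,\tilde\lambda_j\qquad\text{as }h\to0,\quad 2\le j\le n_0 .$$
Moreover, $\kappa_\s=\log\cosh(\omega_\s t)$ in case \textup{(C)} with $L=\infty$ and $t$ fixed, and $\kappa_\s=\EE\log\cosh(\omega_\s T)$ in case \textup{(D)}.
\end{thm}

Suppose for instance that there are two minima, with $V(\m)>V(\underline\m)$, and one separating saddle $\s$. Then the spectral gap is
\begin{equation}\label{EK}
\lambda_2=(1+o(1))\,\frac{\kappa_\s}{2\pi}\sqrt{\frac{\det\Hess_\m V}{|\det\Hess_\s V|}}\ \e^{-(V(\s)-V(\m))/h}.
\end{equation}
The Metropolis walk with uniform proposals in the ball of radius $h$ corresponds to $t^2=h/(d+2)$. It has $\kappa_\s=h\omega_\s^2/(2d+4)$, which gives the Metropolis counterpart of \cite{BHM}. When $t$ is fixed and rejections occur, we do not have a closed form for the constant \eqref{kappa}. We make no claim that $t_0$ is optimal.

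The next theorem, proved in Section \ref{slong}, removes the restriction on $t$ for the Gaussian random walk. For $\mathcal N\subset\R^{2d}$, set
$$W(x,y)=\max(V(x),V(y))+\frac{|x-y|^2}{2t^2},\qquad I(\mathcal N)=(2\pi ht^2)^{-d/2}\iint_{\mathcal N}\e^{-W/h}\dd x\dd y .$$
Fix $r>0$ small enough, and then $r_0>0$ small enough. Let $\mathcal N_\s$ be the set of $(x,y)\in B(\s,r)^2$ such that $|x-y|<r_0$ and $(x-\s)\cdot e_\s<0<(y-\s)\cdot e_\s$. Let $\mathcal N_{\m,\m'}$ be the set of $(x,y)$ such that $|x-y|\geq r_0$ and the flow of $-\nabla V$ leads $x$ to $\m$ and $y$ to $\m'$.

\begin{thm}\label{tlong}
Assume Hypothesis \ref{hV}, and consider case \textup{(B)} with any fixed $t>0$. Modify \eqref{graph} by replacing $c_\s$ with $I(\mathcal N_\s)$ whenever $t\omega_\s\geq2$, and by adding to $\tilde\E(u)$ the sum over unordered pairs
$$\sum_{\{\m,\m'\}}I(\mathcal N_{\m,\m'})\,|u(\m)-u(\m')|^2 .$$
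Then $\lambda_j=(1+o(1))\tilde\lambda_j$ for $2\le j\le n_0$.
\end{thm}

When $n_0=2$, all separating saddles have the same height $\sigma$, and $\{V<\sigma\}$ has two components $E_\pm\ni\m_\pm$. In this situation the threshold $t_c$ is sharp.

\begin{cor}\label{ctunnel}
In Theorem \ref{tlong}, let $n_0=2$ and $t>t_c$. Then $W_*=\min_{E_-\times E_+}W$ is smaller than $\sigma$, and
$$\lambda_2=(1+o(1))\big(M_{\m_-}^{-1}+M_{\m_+}^{-1}\big)I(E_-\times E_+),\qquad h\log I(E_-\times E_+)\to-W_* .$$
Every minimizer $(x_*,y_*)$ is a regular point of the hypersurface $\Sigma=\{V(x)=V(y)\}$. Suppose that it is unique, and that the Hessian $\mathcal H$ of $W|_\Sigma$ there, in an orthonormal basis, is invertible. Then
$$I(E_-\times E_+)=(1+o(1))\sqrt{\frac h{2\pi}}\ \frac{(2\pi h)^{d/2}\,t^{2-d}\,\e^{-W_*/h}}{|x_*-y_*|\sqrt{(p^2+(1-p)^2)\det\mathcal H}},\qquad p=\frac{|\nabla V(y_*)|}{|\nabla V(x_*)|+|\nabla V(y_*)|}.$$
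\end{cor}

This answers the question of \cite{MPS1} for Morse double wells. If $t<t_c$ is fixed, the gaps of algorithms (B) and (D) have the same order, and Theorem \ref{tmain} gives the limit of their ratio. If $t>t_c$, the gap of the random walk is exponentially \emph{larger} than that of (D), whatever the law of $T$, although its typical step is still of order $\sqrt h$.

\section{Rough localization of the spectrum}\label{srough}

All functions are real valued. The constants $c,C>0$ do not depend on $h$. In this section they are also uniform for bounded $t$, with $t\le t_0$ in case (C). We shall decrease $t_0$ finitely many times. For $h\le1$ and bounded $\sigma$, Hypothesis \ref{hV} gives
\begin{equation}\label{tail}
\int_{\{V\geq\sigma\}}(1+|x|^2)\dd\mu\le \e^{-\sigma/h}\int(1+|x|^2)\e^{\sigma-V}\dd x\le C\e^{-\sigma/h}.
\end{equation}

\subsection{Factorization}
Define a measure $k$ on $\R^{2d}$ by $\int\psi\dd k=\frac12\int\EE_x[a\,\psi(x,y)]\dd\mu(x)$. Reversibility means that $k$ is symmetric in $(x,y)$. The operator $Df(x,y)=f(y)-f(x)$ maps $L^2(\mu)$ to $L^2(k)$, and
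\begin{equation}\label{facto}
P=D^*D,\qquad \E(f):=\langle Pf,f\rangle=\|Df\|^2\le2\int\alpha f^2\dd\mu .
\end{equation}
For antisymmetric $\psi$ we have $D^*\psi(x)=-\EE_x[a\,\psi(x,y)]$. We shall use the following standard estimates, whose proof is recalled in Appendix \ref{aleap}.

\begin{lem}\label{lleap}
In case \textup{(C)}, put $\nu=|v|+t|\nabla V(x)|$. Then
$$|y-x|\le2t\nu,\quad y=x+tv-\tfrac{t^2}2\nabla V(x)+O(t^3\nu),\quad J=O(t^2\nu^2),\quad \partial_vy=t\big(\mathrm{Id}+O(t^2)\big),$$
with constants depending only on a bound for $\Hess V$. In particular, $v\mapsto y$ is a diffeomorphism of $\R^d$.
\end{lem}

Set $\rho=\rho(x)=t|\nabla V(x)|/\sqrt h$. In cases (A) and (B), we have $a\geq\e^{-Ct^2|Z|^2}$ whenever $Z\cdot\nabla V(x)\le0$, so $\alpha\geq c$. In case (C), Lemma \ref{lleap} and Jensen's inequality give
\begin{equation}\label{alpha}
\alpha(x)\geq\e^{-Ct^2(1+\rho^2)} .
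\end{equation}
For the exact flow, $\alpha=1$. This proves the bounds on $\underline\alpha$ in Theorem \ref{trough}. The boundedness of $\nabla V$ will be used only through these bounds.

We also need a lower bound on $k$. In cases (A), (B), (C), there is $c_0>0$ such that
\begin{equation}\label{minor}
k\geq c\,(t\sqrt h)^{-d}\,\e^{-V(x)/h-C\rho^\iota}\dd x\dd y\qquad\text{on }\{|y-x|\le c_0t\sqrt h\},
\end{equation}
where $\iota=1$ in cases (A), (B) and $\iota=2$ in case (C). Indeed, for the random walks we have $\varphi(Z)\ge c$ and $J/h\le C(1+\rho)$ on this set. In case (C), Lemma \ref{lleap} gives $|Z|\le C(1+\rho)$ there, and hence $a\,\varphi(Z)\geq c\,\e^{-C\rho^2}$.

\subsection{Weighted coercivity}
We first work away from the critical points. We use the Lyapunov function $\e^{V/2h}$, as was done for diffusions in \cite{MS}, following \cite{BBCG}.

\begin{lem}\label{lhardy}
In cases \textup{(A), (B), (C)}, there is $R>0$ such that, for all $g\in L^2(\mu)$,
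$$\int\alpha g^2\dd\mu\le Ct^{-2}\E(g)+C\int_{\{|\nabla V|\le R\sqrt h\}}g^2\dd\mu .$$
\end{lem}

\begin{proof}
Let $U=(V(y)-V(x))/2h$. Integrating the inequality
$$(g(y)-g(x))^2\geq g(x)^2(1-\e^{U})+g(y)^2(1-\e^{-U})$$
against $k$, we get $\E(g)\geq\int bg^2\dd\mu$, with $b(x)=\EE_x[a(1-\e^U)]$. It is enough to show that $b\geq-Ct^2$ everywhere and that $b\geq ct^2\alpha$ where $\rho\geq Rt$. Let $n$ be a unit vector with $\nabla V(x)=|\nabla V(x)|n$.

In cases (A) and (B), $U=\frac\rho2Z\cdot n+O(t^2|Z|^2)$ and $b=\EE_xG(U)$, where $G(s)=\min(1,\e^{-2s})(1-\e^s)$. The function $G$ is bounded and Lipschitz, and $G(s)+G(-s)=(1-\e^{-|s|})^2$. Since $\varphi$ is even,
$$b\geq c\min(1,\rho^2)-Ct^2 .$$
This gives the first bound. It also gives the second one if $R$ is large and $t\le t_1$, for some small $t_1$. For $t\geq t_1$, observe that $b\to\frac12(G(-\infty)+G(+\infty))=\frac12$ uniformly as $\rho\to\infty$. It then suffices to increase $R$.

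In case (C), Lemma \ref{lleap} gives $U=\frac\rho2Z\cdot n-\frac{\rho^2}4+O(t^2(|Z|^2+\rho^2))$. A Gaussian integration yields $\EE_x\e^U\le\exp(-\rho^2/8+Ct^2(1+\rho^2))$. With \eqref{alpha}, we obtain for $t_0$ small
$$b\geq\alpha-\EE_x\e^U\geq\alpha\big(1-\e^{-\rho^2/10+Ct^2}\big),$$
which implies both bounds.
\end{proof}

Let $\mathcal G\subset L^2(\mu)$ be the subspace of codimension $n_0$ defined by
$$\int_{B(\m,\sqrt h)}g\dd x=0\qquad\text{for all }\m\in\mathcal U^{(0)}.$$

\begin{prop}\label{pcoer}
In all four cases, for $h$ small and $g\in\mathcal G$, we have $t^2\int\alpha g^2\dd\mu\le C\E(g)$.
\end{prop}

\begin{proof}
Consider first cases (A), (B), (C). Let $\cc$ be a critical point, $B=B(\cc,R'\sqrt h)$ with $R'$ fixed, and $g_B$ the Lebesgue mean of $g$ on $B$. We claim that
\begin{equation}\label{locP}
\e^{-V(\cc)/h}\int_B|g-g_B|^2\dd x\le C_{R'}\,t^{-2}\E(g).
\end{equation}
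For $x,y\in B$, cut the segment $[x,y]$ into $n=\lceil2R'/(c_0t)\rceil$ equal pieces $[x_i,x_{i+1}]$. The map $(x,y)\mapsto(x_i,x_{i+1})$ has Jacobian $n^{-d}$. By the Cauchy--Schwarz inequality,
$$\iint_{B^2}|Dg|^2\dd x\dd y\le n^{d+2}\iint_{B^2\cap\{|x-y|\le c_0t\sqrt h\}}|Dg|^2\dd x\dd y .$$
On $B$, both $\rho$ and $(V-V(\cc))/h$ are bounded, so \eqref{locP} follows from \eqref{minor}.

The set $\{|\nabla V|\le R\sqrt h\}$ is contained in the union of the balls $B_\cc=B(\cc,R_1\sqrt h)$, for some fixed $R_1\ge1$. If $\cc$ is a minimum, \eqref{locP} and the definition of $\mathcal G$ give $\int_{B_\cc}g^2\dd\mu\le Ct^{-2}\E(g)$.

Otherwise, $\Hess_\cc V$ has a unit eigenvector $e$ with an eigenvalue $-\omega^2<0$. Put $B'=B(\cc+R_2\sqrt h\,e,\sqrt h)$ with $R_2\ge R_1$. From \eqref{locP} with $R'=R_2+1$ we get
$$\int_{B_\cc}g^2\dd\mu\le C_{R_2}t^{-2}\E(g)+C\e^{-V(\cc)/h}\int_{B'}g^2\dd x,$$
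where $C$ does not depend on $R_2$. For $R_2$ large and then $h$ small, we have
$$\alpha\,\e^{-V/h}\geq c\,\e^{\omega^2R_2^2/4}\,\e^{-V(\cc)/h}\qquad\text{on }B'.$$
In case (C) this uses \eqref{alpha} and the smallness of $t_0$. The last term of the previous inequality is therefore at most $C\e^{-\omega^2R_2^2/4}\int\alpha g^2\dd\mu$. For $R_2$ large it is absorbed by the left-hand side of Lemma \ref{lhardy}.

In case (D), let $\Phi_\tau$ be the Hamiltonian flow, and view $g$ as a function of $(x,v)$. Then $\E=\EE[\E_T]$, where
$$\E_\tau(g)=\tfrac12(2\pi h)^{-d/2}\,\|g\circ\Phi_\tau-g\|^2_{L^2(\e^{-H/h}\dd x\dd v)} .$$
The flow preserves $\e^{-H/h}\dd x\dd v$, so $\E_{|\tau-\tau'|}\le2\E_\tau+2\E_{\tau'}$. Let $T'$ be an independent copy of $T$. By case (C) with $L=\infty$,
$$4\E(g)\geq\EE\big[\E_{|T-T'|}(g)\big]\geq c\,\EE\big[|T-T'|^2\1_{\{|T-T'|\le t_0\}}\big]\,\|g\|^2 .$$
The last expectation is positive because the law of $T$ has no atom.
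\end{proof}

Theorem \ref{trough} now follows from the min-max principle.

\section{Construction of the quasimodes}\label{squasi}

Until Section \ref{slong}, we work under the assumptions of Theorem \ref{tmain}.

\subsection{Form near a saddle point}
Fix $\s\in\mathcal V^{(1)}$ and write $\omega=\omega_\s$. We use orthonormal coordinates $X=(X_1,X')$ with first axis $e_\s$, and we set
$$X=\frac{x-\s}{\sqrt h},\qquad Y=\frac{y-\s}{\sqrt h},\qquad V_h(X)=\frac{V(x)-V(\s)}h .$$
In these variables the chain is the same algorithm, with potential $V_h$ and temperature $1$. As $h\to0$, $V_h\to q$ locally uniformly with all derivatives. Given $\eta>0$, we have for $r$ small
\begin{equation}\label{Vlow}
V_h(X)\geq c|X'|^2-\tfrac12(\omega^2+\eta)X_1^2\qquad\text{for }|x-\s|\le2r .
\end{equation}
Since $|\nabla V_h(X)|\le C|X|$, we also have
\begin{equation}\label{step}
|Y-X|\le Ct(|X|+|Z|).
\end{equation}
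This follows from Lemma \ref{lleap} in case (C) and from Gronwall's lemma in case (D). We take $r$ so small that the balls $B(\s,2r)$ are disjoint and contain no other critical point. We also require that the points of $B(\s,2r)\cap\{V<V(\s)\}$ with $\pm X_1>0$ belong to $E_\pm(\s)$.

We call \emph{profile} a smooth function $\Theta$ on $\R^d$, bounded with all its derivatives, which equals $\1_{\{X_1>0\}}$ outside some slab $\{|X_1|\le R\}$. Profiles do not depend on $h$, and they will be chosen in Section \ref{sprofile}. We put
$$\theta_\s(x)=\Theta(X),\qquad \psi_\s=\1_{B(\s,r)^2}\,D\theta_\s .$$

\begin{lem}\label{ldom}
Assume $t\omega<2$ in case \textup{(B)}, and let $r$ be small enough, independently of $R$. If $x,y\in B(\s,r)$ and the segment $[X,Y]$ meets $\{|X_1|\le R\}$, then
$$a\,\varphi(Z)\,\e^{-V_h(X)}\le C_R\,\e^{-c(|X|^2+|Z|^2)} .$$
In particular, $\|\psi_\s\|^2\le Ct^2h^{d/2}\e^{-V(\s)/h}$.
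\end{lem}

\begin{proof}
In case (A), $Z$ and $X_1$ are bounded, and \eqref{Vlow} suffices.

In case (B), $a\,\e^{-V_h(X)}=\e^{-\max(V_h(X),V_h(Y))}$. One of $|X_1|$ and $|Y_1|$ is at most $R+t|Z|/2$. We apply \eqref{Vlow} at that point, with $\eta$ such that $(\omega^2+\eta)t^2<4$.

In case (C), \eqref{step} gives $|X_1|\le R+Ct(|X|+|Z|)$. The result follows from \eqref{Vlow} if $t_0$ is small. Here $r$ depends only on $V$.

In case (D), let $z_\tau=\Phi_\tau(x,v)-(\s,0)$. Since $T$ is bounded, Gronwall's lemma gives $|z_0|/C\le|z_\tau|\le C|z_0|$ on $[0,T]$. If $|z_0|\le r_1$, with $r_1$ a small constant, the trajectory stays in a ball where \eqref{Vlow} holds. At some time $\tau$ it meets the slab, so that
$$H(x,v)-V(\s)=H(\Phi_\tau(x,v))-V(\s)\geq c|z_\tau|^2-CR^2h\geq c'|z_0|^2-CR^2h .$$
If $|z_0|>r_1$ and $r$ is much smaller than $r_1$, the kinetic energy dominates and the same lower bound holds.

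The last assertion follows from \eqref{step}, since $|D\theta_\s|\le C|Y-X|$.
\end{proof}

\subsection{Gluing, and action of the operator $D$}
The flow of $-\nabla V$ leads almost every $x$ to a local minimum $\m(x)$. For $u:\mathcal U^{(0)}\to\R$ we set
$$\bar u(x)=u(\m(x)),\qquad N(u)=\sum_{\s\in\mathcal V^{(1)}}\e^{-V(\s)/h}|\nabla_\s u|^2 .$$

\begin{prop}\label{pglue}
Choose a profile at each separating saddle. For $h$ small, there is a linear map $u\mapsto f_u\in L^2(\mu)$ such that $f_u=u(\m)$ on a fixed neighborhood of each $\m\in\mathcal U^{(0)}$, and
\begin{align}
\|f_u-\bar u\|^2&\le CN(u),\label{glue1}\\
\Big\|Df_u-\sum_{\s\in\mathcal V^{(1)}}(\nabla_\s u)\,\psi_\s\Big\|^2&\le Ct^2\e^{-c/h}N(u).\label{glue2}
\end{align}
\end{prop}

\begin{proof}
\emph{Reduction to one level.} The closures of two components of a sublevel set $\{V<\sigma\}$ meet only at separating saddles. As $\sigma$ increases, components merge only through such points; see \cite{HHS} or \cite[Section 3.1]{No1}. Hence two minima lie in the same component of $\{V<\sigma\}$ if and only if they are joined by a chain of edges $\s$ with $V(\s)<\sigma$.

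Let $\sigma_1>\dots>\sigma_n$ be the values of $V$ on $\mathcal V^{(1)}$, let $\sigma_0=+\infty$, and put
$$\mathcal A_j=\{u\,;\ \nabla_\s u=0\text{ whenever }V(\s)<\sigma_j\}.$$
These spaces increase from the constants $\mathcal A_0$ to the whole space $\mathcal A_n$. If $V(\m)\geq\sigma_j$, the indicator of $\m$ belongs to $\mathcal A_{j-1}$. We can therefore write $\mathcal A_j=\mathcal A_{j-1}\oplus\mathcal B_j$, where the elements of $\mathcal B_j$ vanish at all such minima.

The component $u^{(j)}$ of $u$ in $\mathcal B_j$ vanishes as soon as $\nabla_\s u=0$ for all $\s$ with $V(\s)\le\sigma_j$. It is thus a linear function of these differences, and $\e^{-\sigma_j/h}|u^{(j)}|^2\le CN(u)$. We take $f_u=u$ for constant $u$. By linearity, it is then enough to treat a fixed basis vector $u\in\mathcal B_j$, and to prove both estimates with $N(u)$ replaced by $\e^{-\sigma/h}$, where $\sigma=\sigma_j$.

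\emph{Definition of $f_u$.} Let $\mathcal S$ be the set of separating saddles of height $\sigma$, and
$$\mathcal K_\delta=\{V\le\sigma+\delta\}\setminus\bigcup_{\s\in\mathcal S}B(\s,r/2).$$
The function $\bar u$ is almost everywhere constant on each component of $\{V<\sigma\}$. The closures of these components meet only in $\mathcal S$. So there is $f^0\in C_c^\infty(\R^d)$, independent of $h$, which is locally constant near $\mathcal K_0$, equals $\bar u$ almost everywhere on $\mathcal K_0$, and vanishes near the minima of height at least $\sigma$. Take $\chi_\s\in C_c^\infty(B(\s,2r))$ equal to $1$ on $B(\s,r)$, and set
$$f_u=\Big(1-\sum_{\s\in\mathcal S}\chi_\s\Big)f^0+\sum_{\s\in\mathcal S}\chi_\s\big(u(\m_-(\s))+(\nabla_\s u)\,\theta_\s\big).$$
This function is bounded, and $\nabla f_u=O(h^{-1/2})$. By \eqref{Vlow}, it equals $\bar u$ almost everywhere on $\{V\le\sigma-Ch\}$. Together with \eqref{tail}, this proves \eqref{glue1}.

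For $\delta$ small, $|(x-\s)\cdot e_\s|$ is bounded below on $\mathcal K_\delta\cap B(\s,2r)$, again by \eqref{Vlow}. Hence, for $h$ small, $f_u$ coincides with $f^0$ and is locally constant near $\mathcal K_\delta$. Let $\mathcal R$ be the complement of $\bigcup_{\s\in\mathcal S}B(\s,r)^2$. By compactness there is $r_0\in(0,r/2)$, independent of the profiles, such that
\begin{equation}\label{far}
(x,y)\in\mathcal R,\quad V(x),V(y)\le\sigma+\delta,\quad f_u(x)\neq f_u(y)\qquad\Longrightarrow\qquad|x-y|\geq r_0 .
\end{equation}
This remains true when $\delta$ is decreased.

\emph{Proof of \eqref{glue2}.} The terms with $V(\s)<\sigma$ vanish. Those with $V(\s)>\sigma$ are negligible by Lemma \ref{ldom}. On $B(\s,r)^2$, with $\s\in\mathcal S$, we have $Df_u=(\nabla_\s u)\psi_\s$. So we must show that
$$\int_{\mathcal R}|Df_u|^2\dd k\le Ct^2\e^{-(\sigma+c)/h}.$$
In all cases $\EE_x|y-x|^2\le Ct^2(1+|x|^2)$. By the symmetry of $k$ and \eqref{tail}, the pairs with $\max(V(x),V(y))>\sigma+\delta$ contribute at most $Ct^2h^{-1}\e^{-(\sigma+\delta)/h}$. It remains to bound the $k$-measure of the set of pairs in \eqref{far}.

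In case (A) it is zero for $h$ small.

In case (C), and in case (B) with $t\to0$, these pairs require $|v|\geq r_0/4t$. In case (C) this follows from Lemma \ref{lleap}, for $t_0$ small. Their measure is thus at most $C\exp(-r_0^2/(64t^2h)-\min V/h)$. This is $O(t^2\e^{-(\sigma+1)/h})$ for $t$ small enough.

In case (B) with fixed $t<t_c$, we have $k=\frac12(2\pi ht^2)^{-d/2}\e^{-W/h}\dd x\dd y$, and it suffices to check that $W\geq\sigma+c$. This is clear if $\max(V(x),V(y))\geq\sigma-r_0^2/4t^2$. Otherwise $x$ and $y$ lie in different components of $\{V<\sigma\}$, and \eqref{tc} gives $W\geq\sigma+\frac12(t^{-2}-t_c^{-2})r_0^2$.

In case (D), suppose that $H(x,v)\le\sigma+\delta$. The trajectory stays in $\{V\le\sigma+\delta\}$ and meets $\{\nabla f_u\neq0\}$. It therefore meets the slab inside $B(\s,r)$ for some $\s\in\mathcal S$. As in Lemma \ref{ldom}, we get $|z_\tau|^2\le C(\delta+R^2h)$ on $[0,T]$. For $\delta$ and $h$ small, this contradicts $(x,y)\in\mathcal R$. Hence $H(x,v)>\sigma+\delta$, and the measure is $O(h^{-d/2}\e^{-(\sigma+\delta)/h})$.
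\end{proof}

\section{Choice of the profile}\label{sprofile}

We keep the notation of Section \ref{squasi} at a fixed $\s\in\mathcal V^{(1)}$. We write $c_\s=\gamma\,t^2h^{d/2}\e^{-V(\s)/h}$. The number $\gamma$ is independent of $h$. For fixed $t$, the product $t^2\gamma$ is the infimum in \eqref{kappa}.

\subsection{The limiting operator}
Let $\Theta$ be a profile. As functions of $X$, the quantities
$$\alpha,\qquad t^{-2}P\theta_\s,\qquad \tfrac12t^{-2}\EE_x\big[a|D\theta_\s|^2\big]$$
are locally bounded and converge pointwise as $h\to0$. We denote the limits by $\alpha_0$, $P_0\Theta$ and $\Gamma_0\Theta$. For fixed $t$, the convergence follows from $V_h\to q$, and the limits are the same quantities computed for the model chain of Definition \ref{dkappa}. For $t\to0$ we claim that
\begin{equation}\label{limit}
\alpha_0=1,\qquad P_0\Theta=\tfrac12(-\Delta\Theta+\nabla q\cdot\nabla\Theta),\qquad\Gamma_0\Theta=\tfrac12|\nabla\Theta|^2,
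\end{equation}
with locally uniform convergence. In the following expansions, the remainders are locally uniform in $X$ and polynomially bounded in $Z$. For the random walks, $Y=X+tZ$ and $a=1-t(\nabla V_h\cdot Z)_++O(t^2)$. Since $\varphi$ is even with covariance $\mathrm{Id}$, we have $\EE[(\xi\cdot Z)_+Z]=\xi/2$ for all $\xi\in\R^d$. In case (C), $Y=X+tZ-\frac{t^2}2\nabla V_h+O(t^3)$ and $a=1+O(t^2)$. In both situations \eqref{limit} follows from Taylor's formula.

\subsection{Solving the model problem}
Let $\zeta\in C_c^\infty((-2,2);[0,1])$ be equal to $1$ on $[-1,1]$.

\begin{lem}\label{lmodel}
We have $0<\gamma<\infty$. For every $\varepsilon>0$ there is a profile $\Theta$ such that
$$\Big|\int(\Gamma_0\Theta)\,\e^{-q}\dd X-\gamma\Big|\le\varepsilon,\qquad\int|P_0\Theta|^2\alpha_0^{-1}\e^{-q}\dd X\le\varepsilon^2 .$$
\end{lem}

\begin{proof}
When $t\to0$, we take the truncated Gaussian profile of \cite{LM,No1},
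$$\Theta(X)=A_R^{-1}\int_{-\infty}^{X_1}\zeta(s/R)\,\e^{-\omega^2s^2/2}\dd s,\qquad A_R=\int_\R\zeta(s/R)\,\e^{-\omega^2s^2/2}\dd s .$$
Then $P_0\Theta=-(2RA_R)^{-1}\zeta'(X_1/R)\e^{-\omega^2X_1^2/2}$, which tends to $0$ in $L^2(\e^{-q}\dd X)$ as $R\to\infty$. Moreover,
$$\int(\Gamma_0\Theta)\e^{-q}\dd X\longrightarrow\frac{\omega^2}{4\pi}\int\e^{-\omega^2X_1^2-q}\dd X=\frac{\omega^2}{4\pi}\,\frac{(2\pi)^{d/2}}{|\det\Hess_\s V|^{1/2}}=\gamma .$$

Now let $t$ be fixed. Every profile is admissible in \eqref{kappa}. It has finite energy by Lemma \ref{ldom} and Fatou's lemma, so $\gamma<\infty$. The set of profiles is stable under addition of elements of $C_c^\infty$, and $\Q$ is bounded on $L^2(\e^{-q}\dd X)$. Hence, for any $\eta>0$, there is a profile with $\Q(\Theta)\le t^2\gamma+\eta$.

For $G\in L^2(\e^{-q}\dd X)$ and $s\in\R$, we then have $\Q(\Theta+sG)\geq\Q(\Theta)-\eta$. Optimizing in $s$ and using \eqref{facto} for the model chain, we find
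$$\Big(t^2\int(P_0\Theta)\,G\,\e^{-q}\dd X\Big)^2\le\eta\,\Q(G)\le2\eta\int\alpha_0G^2\e^{-q}\dd X .$$
Take $G=\1_{\{|X|\le n\}}\alpha_0^{-1}P_0\Theta$ and let $n\to\infty$. This gives $\int|P_0\Theta|^2\alpha_0^{-1}\e^{-q}\dd X\le2\eta t^{-4}$. Both estimates follow for $\eta$ small.

It remains to prove that $\gamma>0$. Case (D) is covered by Lemma \ref{lcosh} below. In the other cases, put $\ell=c_0t/3$ and $B_n=B(n\ell e_\s,\ell)$ for $n\in\mathbb Z$. We apply \eqref{minor} to the model chain, for which $\rho\le Ct|X|$. It shows that the density of $k$ on $B_n\times B_{n+1}$ is at least $c\,\e^{cn^2}$, provided $t_0$ is small in case (C). If $F$ is admissible in \eqref{kappa}, its means $F_{B_n}$ tend to $1$ as $n\to+\infty$ and to $0$ as $n\to-\infty$. Therefore
$$1\le\sum_{n\in\mathbb Z}|F_{B_{n+1}}-F_{B_n}|\le C\,\Q(F)^{1/2}\sum_{n\in\mathbb Z}\e^{-cn^2/2},$$
and $\gamma>0$.
\end{proof}

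For the exact flow, the Gaussian profile solves the model problem for every duration.

\begin{lem}\label{lcosh}
In case \textup{(D)}, $\kappa_\s=\EE\log\cosh(\omega T)$. The same formula holds with $T=t$ in case \textup{(C)}, when $L=\infty$ and $t$ is fixed.
\end{lem}

\begin{proof}
Let $\phi$ be the standard Gaussian distribution function and $F(X)=\phi(\omega X_1)$. This function is admissible in \eqref{kappa}. For the model chain,
$$\omega Y_1=\omega X_1\cosh(\omega T)+Z_1\sinh(\omega T).$$
Given $T$, this variable has the law of $\xi_\tau$ at time $\tau=\log\cosh(\omega T)$, where $\mathrm d\xi=\xi\dd\tau+\sqrt2\dd B$ and $\xi_0=\omega X_1$.

The process $\phi(\xi_\tau)$ is a bounded martingale. Hence $P_0F=0$, so that $\Q(F+G)=\Q(F)+\Q(G)$ for $G\in L^2(\e^{-q}\dd X)$, and $F$ is a minimizer. The diffusion $\xi$ leaves the measure $\e^{\xi^2/2}\dd\xi$ invariant. It\^o's isometry then gives
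$$\Q(F)=\EE[\tau]\int\phi'(\omega X_1)^2\e^{-q}\dd X=\EE[\tau]\,(2\pi)^{\frac d2-1}|\det\Hess_\s V|^{-1/2}.\qedhere$$
\end{proof}

\subsection{Accuracy of the quasimode}

\begin{prop}\label{pacc}
For every $\varepsilon>0$ there is a profile such that, for $h$ small and all $g\in\mathcal G$,
\begin{equation}\label{acc}
\big|\|\psi_\s\|^2-c_\s\big|\le\varepsilon c_\s,\qquad|\langle\psi_\s,Dg\rangle|\le\varepsilon\sqrt{c_\s\,\E(g)} .
\end{equation}
\end{prop}

\begin{proof}
Take $\Theta$ from Lemma \ref{lmodel}. It is enough to prove \eqref{acc} with $C\varepsilon$ in place of $\varepsilon$, where $C$ does not depend on $\Theta$. By Lemma \ref{ldom}, \eqref{step} and dominated convergence,
$$t^{-2}h^{-d/2}\e^{V(\s)/h}\|\psi_\s\|^2\longrightarrow\int(\Gamma_0\Theta)\,\e^{-q}\dd X .$$
This gives the first estimate. The same domination provides $R'\geq1$, independent of $h$, such that
\begin{equation}\label{psitail}
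\big\|\1_{\{\max(|X|,|Y|)\geq R'\}}\psi_\s\big\|^2\le\varepsilon^2c_\s .
\end{equation}

Let $\chi(x)=\zeta(|X|/R')$ and $B=\{|X|\le2R'\}$. For $h$ small we have $\EE_x[a|D\chi|^2]\le Ct^2\alpha$ on $B$, with $C$ independent of $R'$. For fixed $t$, this holds because $|D\chi|\le1$. For $t\to0$, it follows from $|D\chi|\le Ct(1+|Z|)$ and $\alpha\to1$.

The function $D(\chi g)=\chi(y)Dg+g(x)D\chi$ vanishes unless $x$ or $y$ is in $B$. By the symmetry of $k$ and Proposition \ref{pcoer},
$$\E(\chi g)\le2\big\|\1_{\{x\in B\}}D(\chi g)\big\|^2\le4\E(g)+Ct^2\int\alpha g^2\dd\mu\le C\E(g).$$
Hence $\E((1-\chi)g)\le C\E(g)$ as well. Since $D((1-\chi)g)$ is supported in the set appearing in \eqref{psitail},
$$|\langle\psi_\s,D((1-\chi)g)\rangle|\le C\varepsilon\sqrt{c_\s\,\E(g)} .$$

For $x\in B$, the probability that $y\notin B(\s,r)$ is $O(t^2h)$, by \eqref{step} and Chebyshev's inequality. Thus $D^*\psi_\s=P\theta_\s+O(t^2h)$ on $B$, where $\alpha$ is bounded below. By bounded convergence and Lemma \ref{lmodel}, we get for $h$ small
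$$\int_B|D^*\psi_\s|^2\alpha^{-1}\dd\mu\le2\varepsilon^2t^4h^{d/2}\e^{-V(\s)/h}\le C\varepsilon^2t^2c_\s .$$
The Cauchy--Schwarz inequality and Proposition \ref{pcoer} now give $|\langle D^*\psi_\s,\chi g\rangle|\le C\varepsilon\sqrt{c_\s\,\E(g)}$.
\end{proof}

\section{Asymptotics of the small eigenvalues}\label{seig}

\begin{proof}[Proof of Theorem \ref{tmain}]
The assertions on $\kappa_\s$ are contained in Lemmas \ref{lmodel} and \ref{lcosh}. Fix a small $\varepsilon>0$ and choose the profiles by Proposition \ref{pacc}. Since $f_u=u(\m)$ near $\m$, every $f\in L^2(\mu)$ can be written uniquely as $f=f_u+g$ with $g\in\mathcal G$.

The functions $\psi_\s$ have disjoint supports, and $t^2h^{d/2}N(u)\le C\tilde\E(u)$. Hence \eqref{glue2} and \eqref{acc} give, for $h$ small,
\begin{equation}\label{split}
\E(f_u+g)=(1+O(\varepsilon))\big(\tilde\E(u)+\E(g)\big),
\end{equation}
uniformly in $u$ and $g\in\mathcal G$.

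Let $S_0>0$ be the smallest of the numbers $V(\s)-V(\m_\pm(\s))$. Then $h^{d/2}N(u)\le C\e^{-S_0/h}|u|_M^2$. On the basin of attraction of $\m$, we have $V\geq V(\m)+c$ outside a small ball around $\m$. Laplace's method therefore gives $\|\bar u\|^2=(1+o(1))|u|^2_M$. With \eqref{glue1} we obtain
\begin{equation}\label{norm}
\|f_u\|^2=(1+o(1))|u|_M^2 .
\end{equation}
We also have $\tilde\lambda_{n_0}\le Ct^2\e^{-S_0/h}$. In case (C), we decrease $t_0$ a last time so that $Ct_0^4<S_0$, with the constant $C$ of Theorem \ref{trough}. Then, in all cases,
\begin{equation}\label{sep}
\tilde\lambda_{n_0}=o(t^2\underline\alpha).
\end{equation}

Let $2\le j\le n_0$. We use as test functions the $f_u$ with $u$ in the span of the first $j$ eigenvectors of $\tilde\E$. By \eqref{split} and \eqref{norm}, this gives $\lambda_j\le(1+C\varepsilon)\tilde\lambda_j$.

Conversely, consider the functions $f=f_u+g$ for which $u$ is orthogonal to the first $j-1$ eigenvectors. They form a subspace of codimension $j-1$. On this subspace, \eqref{norm} and Proposition \ref{pcoer} give
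$$\|f\|^2\le(1+2\varepsilon)|u|_M^2+\frac2\varepsilon\|g\|^2\le\frac{1+2\varepsilon}{\tilde\lambda_j}\,\tilde\E(u)+\frac{C}{\varepsilon t^2\underline\alpha}\,\E(g).$$
By \eqref{sep} and \eqref{split}, the right-hand side is at most $(1+C\varepsilon)\tilde\lambda_j^{-1}\E(f)$ for $h$ small. Thus $\lambda_j\geq(1-C\varepsilon)\tilde\lambda_j$, and $\varepsilon$ is arbitrary.

Finally, $\lambda_{n_0}<\lambda_{n_0+1}$ by \eqref{sep} and Theorem \ref{trough}. So the first $n_0$ min-max values are discrete eigenvalues.
\end{proof}

\section{Jumps across the barrier}\label{slong}

In this section we are in case (B), with any fixed $t>0$. Since $\alpha\geq c$, Proposition \ref{pcoer} reads $\|g\|^2\le C\E(g)$ on $\mathcal G$. We write $\1_<$ and $\1_>$ for the indicators of $\{|x-y|<r_0\}$ and of its complement. The symbols $c_\s$ and $\tilde\E$ now refer to the modified graph of Theorem \ref{tlong}.

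\begin{proof}[Proof of Theorem \ref{tlong}]
We check \eqref{split}, \eqref{norm} and \eqref{sep}. The end of the proof in Section \ref{seig} then applies without change.

\emph{Saddle points.} We now put $\psi_\s=\1_<\1_{B(\s,r)^2}D\theta_\s$. If $t\omega_\s<2$, we choose $\theta_\s$ as before. By Lemma \ref{ldom}, the factor $\1_<$ changes $\psi_\s$ by $o(\sqrt{c_\s})$ in norm, so \eqref{acc} still holds.

If $t\omega_\s\geq2$, we take $\theta_\s=\1_{\{X_1>0\}}$. Then $\|\psi_\s\|^2=I(\mathcal N_\s)=c_\s$. Consider the set
$$|X'|,|Y'|\le1,\qquad X_1=z-w,\quad Y_1=z+w,\qquad w>1,\quad|z|\le1/w .$$
It has infinite Lebesgue measure, and $X_1<0<Y_1$ on it. Because $t\omega_\s\geq2$, the function $\max(q(X),q(Y))+|X-Y|^2/2t^2$ is bounded above on this set. By Fatou's lemma,
\begin{equation}\label{diverge}
h^{-d/2}\e^{V(\s)/h}c_\s\longrightarrow\infty .
\end{equation}

Write $\psi_\s=\psi'+\psi''$, where $\psi'$ is the restriction of $\psi_\s$ to $\{|Y-X|\le R\}$. On the support of $\psi'$ we have $|X_1|\le R$. Hence $\|\psi'\|^2\le C_Rh^{d/2}\e^{-V(\s)/h}=o(c_\s)$, by \eqref{Vlow} and \eqref{diverge}. On the other hand, the Cauchy--Schwarz inequality gives $\|D^*\psi''\|^2\le2\,\PP(t|Z|>R)\,c_\s$. Choosing $R$ large, we obtain \eqref{acc} for these saddles as well.

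\emph{Short jumps.} Define $f_u$ as in Proposition \ref{pglue}, and let $r_0$ be small enough for \eqref{far}. Estimate \eqref{glue1} is unchanged, and so is \eqref{norm}. For all $\s\in\mathcal V^{(1)}$,
\begin{equation}\label{csbounds}
c\,h^{d/2}\e^{-V(\s)/h}\le c_\s\le C\e^{-(V(\s)-Cr^2)/h} .
\end{equation}
In particular $h^{d/2}N(u)\le C\tilde\E(u)$.

Estimate \eqref{glue2} holds with $\1_<Df_u$ in place of $Df_u$. Indeed, the saddles above the level $\sigma$ are negligible by \eqref{csbounds}, for $r$ small. The pairs with a point in $\{V>\sigma+\delta\}$ are negligible by \eqref{tail}, since $f_u$ is bounded and $t$ is fixed. By \eqref{far}, no other short pair of $\mathcal R$ contributes.

\emph{Long jumps.} For any $F\in L^2(\mu)$,
$$\|\1_>DF\|^2\le2\,\PP\big(t\sqrt h|Z|\geq r_0\big)\|F\|^2\le C\e^{-c/h}\|F\|^2 .$$
We apply this to $g\in\mathcal G$ and to $f_u-\bar u$. It gives
$$\|\1_>Dg\|^2=o(\E(g)),\qquad\|\1_>(Df_u-D\bar u)\|^2=o(\tilde\E(u)).$$
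Moreover, $\|\1_>D\bar u\|^2$ is exactly the sum added to $\tilde\E(u)$ in Theorem \ref{tlong}. Together with the estimate for short jumps and \eqref{acc}, this proves \eqref{split}.

Finally, $V\geq V(\m)$ on the basin of $\m$. Hence $I(\mathcal N_{\m,\m'})\le C\e^{-c/h}\e^{-V(\m)/h}$, and likewise with $\m'$. With \eqref{csbounds}, this gives $\tilde\lambda_{n_0}=o(1)$, which is \eqref{sep}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ctunnel}]
By \eqref{tc}, the condition $t>t_c$ means that $W<\sigma$ somewhere on $E_-\times E_+$. The sublevel sets of $W$ in $E_-\times E_+$ at levels below $\sigma$ are compact. So the minimum $W_*$ is attained, and $h\log I(E_-\times E_+)\to-W_*$.

Orient each $e_\s$ towards $E_+$. For $r_0$ small, the sets $E_-\times E_+$ and $\mathcal N_{\m_-,\m_+}\cup\bigcup_\s\mathcal N_\s$ differ, up to a null set, only by pairs with a point in $\{V\geq\sigma\}$. These pairs contribute $O(\e^{-\sigma/h})$ to $I$, by \eqref{tail}. When $t\omega_\s<2$, both $c_\s$ and $I(\mathcal N_\s)$ are $O(\e^{-\sigma/h})$, by Lemma \ref{ldom}. The total weight of the edges between $\m_-$ and $\m_+$ is thus $(1+o(1))I(E_-\times E_+)$. The formula for $\lambda_2$ follows from Theorem \ref{tlong}.

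Let $(x_*,y_*)$ be a minimizer. Then $V(x_*)=V(y_*)$, since otherwise moving the lower point towards the higher one would decrease $W$. The function $W$ is the maximum of two smooth functions, so a convex combination of their gradients vanishes at $(x_*,y_*)$. In other words, for some $p\in[0,1]$,
$$p\,\nabla V(x_*)=\frac{y_*-x_*}{t^2}=-(1-p)\nabla V(y_*).$$
Since $x_*\neq y_*$, both gradients are nonzero and $p\in(0,1)$ has the stated value. The function $\tau=V(x)-V(y)$ therefore satisfies
$$|\nabla\tau(x_*,y_*)|=\frac{|x_*-y_*|\sqrt{p^2+(1-p)^2}}{t^2\,p(1-p)}\neq0 .$$

Write $W=W_p+(1-p)\tau_++p\,\tau_-$, where $W_p=pV(x)+(1-p)V(y)+|x-y|^2/2t^2$. The function $W_p$ is smooth and has a critical point at $(x_*,y_*)$. Complete $\tau$ into local coordinates $(\tau,w)$, where $w\in\R^{2d-1}$ is orthonormal along $\Sigma$ at this point. Then
$$W_p=W_*+\tfrac12\mathcal Hw\cdot w+O\big(|w|^3+|\tau||w|+\tau^2\big).$$
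We rescale $\tau$ by $h$ and $w$ by $\sqrt h$. Dominated convergence gives
$$\iint_{E_-\times E_+}\e^{-W/h}\dd x\dd y=(1+o(1))\,\frac{h}{p(1-p)}\,\frac{(2\pi h)^{d-1/2}\,\e^{-W_*/h}}{|\nabla\tau(x_*,y_*)|\sqrt{\det\mathcal H}},$$
which is the announced formula.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lleap}}\label{aleap}

Let $\delta=t/L$, $x_0=x$ and $g_j=\nabla V(x_j)$. The leapfrog scheme is given by
$$x_n=x+n\delta v-\delta^2\Big(\frac n2g_0+\sum_{j=1}^{n-1}(n-j)g_j\Big),\qquad y=x_L,\qquad v'=v-\delta\Big(\frac{g_0+g_L}2+\sum_{j=1}^{L-1}g_j\Big).$$
In the formula for $x_n$, the weights of the $g_j$ are positive with sum $(n\delta)^2/2$. In the formula for $v'$, their sum is $t$. For $L=\infty$ the sums become integrals with the same total weights.

Let $\Lambda_1=\sup\|\Hess V\|$, and assume $\Lambda_1t^2\le1$. The number $m=\max_n|x_n-x|$ satisfies $m\le t\nu+\Lambda_1t^2m/2$, so $m\le2t\nu$. Hence $g_j=g_0+O(t\nu)$. This gives the expansion of $y$, and also $v'=v-tg_0+O(t^2\nu)$. Since $t|g_0|\le\nu$, we deduce
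\begin{align*}
V(y)-V(x)&=t\,g_0\cdot v-\tfrac{t^2}2|g_0|^2+O(t^2\nu^2),\\
\tfrac12\big(|v'|^2-|v|^2\big)&=-t\,g_0\cdot v+\tfrac{t^2}2|g_0|^2+O(t^2\nu^2).
\end{align*}
Adding these lines gives $J=O(t^2\nu^2)$.

Differentiating the formula for $x_n$ with respect to $v$, we find in the same way $\max_n\|\partial_vx_n\|\le2t$, and then $\|\partial_vy-t\,\mathrm{Id}\|\le\Lambda_1t^3$. If $\Lambda_1t^2\le1/2$, the map $v\mapsto y/t$ differs from the identity by a contraction, so it is a diffeomorphism. \qed

\end{document}
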